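\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathbf{D}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Maintheorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Root finders fail from their standard starting points]
{The Weierstrass and Ehrlich--Aberth root finders fail from their standard starting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weierstrass and Ehrlich--Aberth methods approximate all roots of a
polynomial at once, and they are traditionally started at equally spaced
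points on a circle around the roots. Both iterations are now known to have
attracting cycles. This leaves the question that matters for their use:
can an orbit that starts on the circle end up in such a cycle?

We show that it can. For every starting circle there is an open set of
polynomials, with simple roots deep inside the circle, for which the orbit
converges to an attracting cycle and finds none of the roots. This holds for
the Weierstrass method in every degree $d\ge3$, for each of its damped versions
in every degree $d\ge4$, and for the Ehrlich--Aberth method in degrees
$16,24,32,\dots$, all with parallel updates. Up to scaling, the polynomials
are arbitrarily close to $Z^d+1$, and each of them traps arbitrarily large
circles.

The proofs use no computer. They rest on one mechanism: the regular polygon of
approximations collapses almost to a point and reappears as a regular polygon
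with its vertices in a different order.
\end{abstract}

\maketitle

\section{Introduction}

A root finder has two ingredients, an iteration and a prescription for where to
start it. For Newton's method the second makes up for the defects of the first.
The iteration has attracting cycles, and by McMullen's theorem~\cite{McM} no
rational iteration in one variable is generally convergent in degree $4$ or
higher. Yet Hubbard, Schleicher and Sutherland~\cite{HSS} found, for each degree,
an explicit set of starting points outside the unit disk that finds all roots of
all polynomials whose roots lie in that disk.

We are concerned with the two classical methods that iterate in~$\C^d$. For a
monic polynomial $p$ of degree~$d$, the \emph{Weierstrass} (or Durand--Kerner)
method and the \emph{Ehrlich--Aberth} method~\cite{Eh,Ab} are
\[
 W_p(z)_j=z_j-\frac{h\,p(z_j)}{\prod_{k\ne j}(z_j-z_k)},\qquad
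 E_p(z)_j=z_j-\Bigl(\frac{p'(z_j)}{p(z_j)}-\sum_{k\ne j}\frac1{z_j-z_k}\Bigr)^{-1}.
\]
The classical Weierstrass method has $h=1$; for $0<h<1$ it is \emph{damped}.
The standard starting vector for both methods goes back to Aberth~\cite{Ab}. It
is a regular $d$-gon on a circle that encloses the roots and is centered at
their mean. With $\omega=e^{2\pi i/d}$ and
\[ e_n=(\omega^{nj})_{j\in\Z/d}\in\C^d , \]
a regular polygon centered at $0$ is a vector $ue_1$ with $u\in\C^*$.

Reinke, Schleicher and Stoll~\cite{RSS} used computer algebra to find attracting
cycles of $W_p$ in all degrees $d\ge3$. Recently Grabbel, Srkalovic and
Schleicher~\cite{GSS} did the same for $E_p$ and $d\ge7$, by a large numerical
search certified with interval arithmetic. So neither method is generally
convergent. These results concern starting vectors near a cycle, and in higher
degrees all but three, respectively seven, coordinates of the cycle are roots.
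They are compatible with the hope that, as for Newton's method, starting from far
outside avoids the problem. As far as we know, no failure from the standard
starting vectors on an open set of polynomials has been established for either
method.

We show that such failures exist. Throughout, $F_p$ denotes one of the following.
\begin{itemize}
\item[(W)] $F_p=W_p$, where either $d\ge3$ and $h=1$, or $d\ge4$ and $0<h\le1$.
\item[(EA)] $F_p=E_p$, where $d\ge16$ is divisible by~$8$.
\end{itemize}
A cycle is called \emph{attracting} if $F_p$ is holomorphic along it and all
eigenvalues of its first return map have modulus less than~$1$. We say that $z$
is \emph{trapped} if its orbit is defined forever and converges to an attracting
cycle, and none of its coordinates converges to a root. This is an open condition
on~$(p,z)$.

\begin{Maintheorem}[The standard starting points fail]\label{MT1}\strut
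\begin{enumerate}[\upshape(1)]
\item Let $p\mapsto z(p)\in\C^d$ be a continuous starting rule, defined near
 $Z^d$, such that $z(p)=r(p)e_1$ with $r(p)\ne0$ whenever the roots of $p$ have
 mean~$0$. Then every neighborhood of $Z^d$ contains a non-empty open set of
 polynomials with simple roots for which $z(p)$ is trapped.
\item Let $R$ be any positive continuous function on the polynomials with simple
 roots, fix an angle $\vartheta$, and let $\bar\alpha(p)$ be the mean of the
 roots of~$p$. For an open and dense set of factors $c\in(0,\infty)$, there is a
 non-empty open set of polynomials for which
 $\bar\alpha(p)e_0+cR(p)e^{i\vartheta}e_1$ is trapped.
\end{enumerate}
\end{Maintheorem}

Part~(1) covers every fixed circle, which is the setting of~\cite{HSS}, as well
as radii such as Cauchy's bound $1+\max|a_k|$ in terms of the coefficients.
Part~(2) covers root bounds that scale with the roots, multiplied by a safety
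factor. The damped case may be unexpected. As $h\to0$ the method becomes a flow
that moves $\prod(Z-z_j)$ along a straight segment to~$p$, and this flow finds
the simple roots of $p$ from almost every starting vector. Nevertheless, no fixed
$h>0$ is safe.

Our second result says where the failures are. For $p=Z^d+1$ the polygons $ue_1$
are mapped to polygons, and $u$ evolves under a rational map $f$. This is the
(damped) Newton map of $p$ in case~(W) and its Halley map in case~(EA). Let
$\CJ(f)$ be its Julia set, and let $\lambda>1$ be its multiplier at~$\infty$.

\begin{Maintheorem}[Trapped polygons near $Z^d+1$]\label{MT2}
There is a sequence of polynomials $p_\nu\to Z^d+1$, each with roots of mean $0$,
such that the open sets
$B_\nu=\{u\in\C^*: ue_1\text{ is trapped for }p_\nu\}$ have these properties.
\begin{enumerate}[\upshape(1)]
\item For each $\nu$ there is an open disk $D\subset\C^*$ with
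 $\lambda^TD\subset B_\nu$ for all large integers~$T$.
\item Every open set that meets $\CJ(f)$ meets $B_\nu$ for all large~$\nu$.
\end{enumerate}
\end{Maintheorem}

So the failure is not caused by clustered roots, and enlarging the circle does
not remove it: for each $p_\nu$, a proportion bounded away from zero of all large
polygons, measured on a logarithmic scale, is trapped.

Here is the idea. For $Z^d+1$, certain polygons collapse to a point in finitely
many steps. A perturbation of the polynomial of size $\eps$ replaces this point by
a cluster of size $\eps$, whose shape we can choose. We choose a regular polygon
with \emph{permuted} vertices. The iteration ignores labels, so the cluster
continues as a polygon and can be made to collapse again. The permutation,
however, moves the one unstable Fourier mode into a mode that is then strongly
damped. For Ehrlich--Aberth, M\"obius invariance produces two further modes that
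are not damped, and a second permutation takes care of them.

In dynamical terms we produce a homoclinic tangency of a dissipative saddle. That
such tangencies create sinks is a classical principle of Gavrilov--Shilnikov and
Newhouse~\cite{GS,Ne}; see~\cite{Ga} for a holomorphic version.
Lemma~\ref{L:trap} is a variant that also locates the basin. Saddles at infinity
were used in~\cite{RSS,Re} to construct escaping orbits, and the Weierstrass
dynamics of $Z^d$, which governs one of our saddles, was studied by
Yamagishi~\cite{Ya}.

Three limitations should be stated. We treat parallel updates only, so the
results do not apply to Gauss--Seidel implementations such as MPSolve. In
Theorem~\ref{MT1}(2) we cannot prescribe the factor $c$ exactly. Finally, the
cycles are long and the trapped sets are small, so there is no conflict with the
good record of these methods in practice.

\subsection*{Structure of this paper}
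Section~\ref{S:polygons} computes both methods to first order along regular
polygons. Section~\ref{S:saddles} contains two general lemmas on saddles.
Section~\ref{S:collapse} follows an orbit from one collapse to the next. In
Section~\ref{S:cycles} we construct the cycles and prove both theorems.

\subsection*{Notation and conventions}
Polynomials are monic of degree $d$. Indices of coordinates and of the vectors
$e_n$ are taken modulo $d$. We write $F^{\circ n}$ for iterates and $\DD F$ for
derivatives. In case~(EA) we put $M=d/2$. Both methods commute with permutations
of the coordinates, and with affine maps applied to the roots and the coordinates
together. The Ehrlich--Aberth method commutes in the same sense with all M\"obius
maps~\cite[Lemma~3.2]{Re}. Standard facts on rational maps of the sphere can be
found in~\cite{Mi}.

\section{The two methods on regular polygons}\label{S:polygons}

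In this section $p=Z^d+1$. For $1\le n\le d$ we have
\begin{equation}\label{E:sums}
 \sum_{l=1}^{d-1}\frac{1-\omega^{nl}}{1-\omega^l}=d-n,\qquad
 \sum_{l=1}^{d-1}\frac{1-\omega^{nl}}{(1-\omega^l)^2}=-\frac{(n-2)(d-n)}2 .
\end{equation}
The first identity follows by expanding the quotient as a geometric sum. The
second sum is $(d-1)/2$ for $n=1$, and by the first identity it increases by
$(d-1)/2-(d-n)$ when $n$ is replaced by $n+1$.

\begin{Lemma}[Weierstrass on polygons]\label{L:W}
We have $W_p(ue_1)=N(u)e_1$, where $N(u)=u-h(u^d+1)/(du^{d-1})$. For
$1\le n\le d$, the derivative of $W_p$ at $ue_1$ multiplies $e_n$ by $m_n(u)$, and
the derivative with respect to the coefficient of $Z^{n-1}$ is $b_n(u)e_n$, where
\[ m_n(u)=1-h+\frac{h(d-n)}d\,(1+u^{-d}),\qquad b_n(u)=-\frac hd\,u^{n-d}. \]
\end{Lemma}

\begin{proof}
At $z=ue_1$ the denominator $\prod_{k\ne j}(z_j-z_k)$ equals $dz_j^{d-1}=p'(z_j)$.
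By~\eqref{E:sums}, its logarithmic derivative in the direction $e_n$ is
$(d-n)\omega^{nj}/z_j$. The formulas follow.
\end{proof}

\begin{Lemma}[Ehrlich--Aberth on polygons]\label{L:EA}
Let $\lambda=(d+1)/(d-1)$. We have $E_p(ue_1)=H(u)e_1$, where
\[ H(u)=u\,\frac{u^d-\lambda}{\lambda u^d-1},\qquad
   H'(u)=\lambda\,\frac{(u^d+1)^2}{(\lambda u^d-1)^2}. \]
For $1\le n\le d$, the derivative of $E_p$ at $ue_1$ multiplies $e_n$ by
\[ m_n(u)=\frac{\nu_n}{\lambda}H'(u),\qquad
   \nu_n=1-\frac{2(n-2)(d-n)}{(d-1)^2}. \]
The derivative with respect to the coefficient of $Z^M$ is $b_{M+1}(u)e_{M+1}$,
where
\[ b_{M+1}(u)=\frac{2d\,u^{M+1}(1-u^d)}{(d-1)^2(\lambda u^d-1)^2}. \]
\end{Lemma}

\begin{proof}
Write $E_p(z)_j=z_j-1/\Sigma_j$. At $ue_1$ we have $\Sigma_j=q/z_j$ with
\[ q=\frac{du^d}{u^d+1}-\frac{d-1}2=\frac{(d-1)(\lambda u^d-1)}{2(u^d+1)}, \]
which gives $H$. A variation $\delta\Sigma_j$ changes $E_p(z)_j$ by
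$z_j^2\delta\Sigma_j/q^2$. One checks that $z_j^2(p'/p)'(z_j)=(d-1)^2/4-q^2$.
With~\eqref{E:sums}, the variation $e_n$ of $z$ is therefore multiplied by
\[ 1+\frac{(d-1)^2/4-q^2-(n-2)(d-n)/2}{q^2}=\frac{(d-1)^2}{4q^2}\,\nu_n . \]
For $n=1$ this is $H'(u)$, and $\nu_1=\lambda$. Adding $Z^M$ to $p$ changes $p'/p$
to first order by $(Z^M/p)'=MZ^{M-1}(1-Z^d)/p^2$, which gives $b_{M+1}$.
\end{proof}

Note that $\nu_0=\nu_d=1$ and $\nu_2=1$, while $0<\nu_n<1$ for $3\le n\le d-1$.
We put $f=N$ in case~(W) and $f=H$ in case~(EA). The point $\infty$ is a repelling
fixed point of both maps. Moreover $N(0)=\infty$, and $0$ is a fixed point of $H$
with multiplier $\lambda$.

\begin{Lemma}[The Julia sets]\label{L:Julia}
The set $\CJ(f)$ contains a continuum joining $0$ to $\infty$, and it contains no
critical point of $f$ in $\C^*$. In case~\textup{(EA)} it contains~$\R$.
\end{Lemma}

\begin{proof}
The map $N$ has exactly $d$ critical points in $\C^*$. Each of the $d$ roots is an
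attracting fixed point and attracts one of them. A rational map with only one
fixed point that is repelling or has multiplier $1$ has connected Julia
set~\cite{Sh}, and this applies to $N$.

The critical points of $H$ are the roots of $p$, which are fixed. Hence every
point of the Fatou set converges to a root. As $d$ is even, no root is real, so
the invariant circle $\R\cup\{\infty\}$ lies in $\CJ(H)$.
\end{proof}

\section{Two lemmas on saddles}\label{S:saddles}

\subsection{Passing a saddle}
Consider a holomorphic family
\begin{equation}\label{E:saddle}
 F_y(s,\tau)=\bigl(s\,\alpha(s,\tau,y),\ \beta(s,\tau,y)\bigr),
\end{equation}
defined for $(s,\tau,y)$ near the origin of $\C\times\C^a\times\C^b$. Assume that
$\alpha_0(\tau)=\alpha(0,\tau,y)$ and $g(\tau)=\beta(0,\tau,y)$ do not depend on
$y$, that $\beta(s,0,0)=0$, that $\alpha_0(0)=\lambda>1$, and that $\DD g(0)$ is
invertible with norm less than some $\mu<1$.

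By the unstable manifold theorem, the saddle $(0,0)$ has a local unstable curve
$\tau=\gamma_y(s)$. It is a uniform limit of graph transforms, hence holomorphic
in $(s,y)$, and $\gamma_0=0$. Linearizing $F_y$ on it gives a parameterization
$\Psi_y$ with $F_y(\Psi_y(\zeta))=\Psi_y(\lambda\zeta)$ and
$s=\zeta+O(\zeta^2)$. Put
\[ \chi(\tau)=\prod_{n\ge0}\frac{\alpha_0(g^{\circ n}(\tau))}{\lambda}. \]

\begin{Lemma}[Passing a saddle]\label{L:saddle}
The following hold uniformly for small $\xi,\tau,y$.
\begin{enumerate}[\upshape(1)]
\item As $T\to\infty$ we have
 $F_y^{\circ T}(\lambda^{-T}\xi,\tau)=\Psi_y(\zeta_T)+O(\mu^T)$, where
 $\zeta_T(\xi,\tau,y)$ is holomorphic and tends to $\xi\chi(\tau)$.
\item Let $A(s,\tau,y)$ be a holomorphic matrix function with $A(0,0,y)=A_0$
 constant and $A_0^n\to\Pi$. As $T\to\infty$ and $y\to0$, the ordered product of
 $A$ along the first $T$ points of this orbit tends to
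 $\CB(\xi\chi(\tau))L(\tau)$, where
 \begin{align*}
  L(\tau)&=\lim_n A(0,g^{\circ(n-1)}(\tau),0)\cdots A(0,\tau,0),\\
  \CB(\zeta)&=\lim_n A(\Psi_0(\lambda^{-1}\zeta),0)\cdots A(\Psi_0(\lambda^{-n}\zeta),0).
 \end{align*}
 These limits are continuous, $L(0)=\Pi$, and $\CB=\CB\,\Pi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Use as coordinates the linearizing coordinate $\zeta$, as a function of $s$, and
$\sigma=\tau-\gamma_y(s)$. Both $\{\zeta=0\}$ and $\{\sigma=0\}$ are invariant, so
near the origin the map satisfies $\zeta'=\lambda\zeta(1+O(\sigma))$ and
$|\sigma'|\le\mu|\sigma|$. Along the orbit we get $|\sigma_n|\le C\mu^n$ and
$|\zeta_n|\le C|\xi|\lambda^{n-T}$, so it stays in the chart, and
\[ \zeta_T=\lambda^T\zeta_0\prod_{n<T}\bigl(1+O(\sigma_n)\bigr). \]
As $T\to\infty$ we have $\lambda^T\zeta_0\to\xi$, and the $n$-th factor tends to
$\alpha_0(g^{\circ n}(\tau))/\lambda$. Dominated convergence gives~(1).

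At the $n$-th point, $\|A-A_0\|\le C(\mu^n+\lambda^{n-T})$. The powers of $A_0$
are bounded, so all partial products are uniformly bounded. The product over
$n_0\le n<T-n_0$ then differs from $A_0^{T-2n_0}$ by
$O(\mu^{n_0}+\lambda^{-n_0})$. The same estimate shows that $L$ and $\CB$ exist as
uniform limits and that $\CB=\CB\,\Pi$. The first and the last $n_0$ factors
converge as $T\to\infty$ and $y\to0$. Letting $n_0\to\infty$ proves~(2).
\end{proof}

If $F_y$ is the local form of a globally defined map, we continue $\Psi_y$ by its
functional equation. After finitely many further iterates, the lemma holds for
$\xi\chi(\tau)$ near any $\zeta$ such that the map is holomorphic at all points
$\Psi_0(\lambda^{-k}\zeta)$, $k\ge1$.

\subsection{A trap}
Let $\eps$ run through a sequence of positive numbers tending to $0$, and let
$0<\kappa=\kappa(\eps)=o(\eps^2)$. Fix $m\ge1$. For $1\le k\le m$ consider maps
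\begin{equation}\label{E:R}
 R_k(u,w;\eta)=\bigl(\eps^{-1}P_k(u,w;\eta),\ \kappa\,Q_k(u,w;\eta)\bigr).
\end{equation}
Here $P_k$ and $Q_k$ depend on $\eps$ and are holomorphic on a fixed neighborhood
of a point $(u_k^0,0;\eta^0)\in\C\times\C^a\times\C^b$. We assume that the $Q_k$
are uniformly bounded and that $P_k\to\varphi_k$ uniformly. We regard $R_k$ as a
map from \emph{stage} $k$ to stage $k+1$, with stages taken modulo $m$, and $\eta$
as a parameter.

\begin{Lemma}[Trap]\label{L:trap}
Suppose that at the points $(u_k^0,0;\eta^0)$ we have $\varphi_k=0$ for all $k$,
$\partial_u\varphi_1=0$, and $\partial_u\varphi_k\ne0$ for $k\ge2$. Suppose also
that
\begin{equation}\label{E:tangency}
 \varphi_1(u,0;\eta)=\partial_u\varphi_1(u,0;\eta)=0
\end{equation}
defines a set of codimension $2$ at $(u_1^0,\eta^0)$. Then there are parameters
$\eta_\eps\to\eta^0$ such that, for small $\eps$, the map
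$R_m\circ\dots\circ R_1$ has an attracting fixed point whose orbit at stage $k$
tends to $(u_k^0,0)$.

Moreover, consider graphs $w=w_\eps(u)$ at stage $2$ that are holomorphic over a
fixed disk around $u_2^0$, with $w_\eps=O(\kappa)$. For small $\eps$, the graph
contains a point attracted to this orbit.
\end{Lemma}

\begin{proof}
Constants $C$ do not depend on $\eps$. We first eliminate $R_2,\dots,R_m$. For
$k\ge2$ the equation $P_k(u,w)=\theta$ has a solution $u=A_k(w,\theta)$ on a fixed
neighborhood, with $\partial_\theta A_k$ bounded away from~$0$. Given $w_2$ near
$0$ and $u_{m+1}=u'$ near $u_1^0$, the system
\[ u_k=A_k(w_k,\eps u_{k+1}),\qquad w_{k+1}=\kappa Q_k(u_k,w_k)\qquad(2\le k\le m) \]
has a unique solution by the contraction principle. It describes an orbit segment.
Write $u_2=U(w_2,u')$ and $w_{m+1}=Y(w_2,u')$. For $m=1$ this means $U=u'$ and
$Y=w_2$. Variations of the solution satisfy
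\[ \delta u_k=O(\delta w_k)+\eps\,\partial_\theta A_k\,\delta u_{k+1},\qquad
   \delta w_{k+1}=O(\kappa)\bigl(|\delta u_k|+|\delta w_k|\bigr). \]
If $\delta w_2=0$, induction upwards gives $\delta w_k=O(\kappa\eps)|\delta u_k|$
and $\delta u_k=\eps(\partial_\theta A_k+o(1))\delta u_{k+1}$. If $\delta u'=0$,
induction downwards gives $\delta u_k=O(\delta w_k)$, hence
$\delta w_{k+1}=O(\kappa)|\delta w_k|$. So for some constant $a_0\ne0$,
\begin{equation}\label{E:cross}
 \partial_{u'}U=\eps^{m-1}(a_0+o(1)),\qquad \|\partial_{w_2}Y\|\le C\kappa^{m-1},
\end{equation}
where the first estimate holds as $\eps\to0$, $w_2\to0$ and $\eta\to\eta^0$.

Put $\gamma(u)=Y(0,u)=O(\kappa)$. For $u^*$ near $u_1^0$ define
\[ \Delta(u,w)=P_1(u,w)-\eps\,U\bigl(\kappa Q_1(u,w),u^*\bigr). \]
We require that $u\mapsto\Delta(u,\gamma(u))$ vanish at $u=u^*$ together with its
derivative. These are two holomorphic equations for $(u^*,\eta)$, and they converge
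to~\eqref{E:tangency}. Restrict them to a $2$-plane in which $(u_1^0,\eta^0)$ is an
isolated solution of~\eqref{E:tangency}. Rouch\'e's theorem in two variables gives
solutions $(u^*,\eta_\eps)\to(u_1^0,\eta^0)$.

Now consider the box
\[ \Omega=\{\,|u-u^*|<c\,\eps^m,\ \ |w-\gamma(u)|<C_1\kappa^m\,\}. \]
On $\Omega$, Cauchy's estimates give $|\Delta|\le C(c^2\eps^{2m}+C_1\kappa^m)$.
With $w_2=\kappa Q_1(u,w)$, the image $(u',w')$ of $(u,w)$ under
$R_m\circ\dots\circ R_1$ is obtained from
\[ \eps\bigl(U(w_2,u')-U(w_2,u^*)\bigr)=\Delta(u,w),\qquad w'=Y(w_2,u'). \]
By~\eqref{E:cross} the first equation can be solved, and
\[ |u'-u^*|\le C\bigl(c^2\eps^m+C_1\kappa^m\eps^{-m}\bigr),\qquad
   |w'-\gamma(u')|\le C\kappa^m . \]
Choose $c$ small, $C_1$ large, and then $\eps$ small. Since $\kappa=o(\eps^2)$, the
box $\Omega$ is mapped into the concentric box of half the size. It is
biholomorphic to a product of balls, so by the Schwarz lemma it contains an
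attracting fixed point that attracts all of $\Omega$.

Finally, given $w_\eps$, solve $u_2=U(w_\eps(u_2),u^*)$ by contraction. The point
$(u_2,w_\eps(u_2))$ arrives at stage $1$ at a point $(u^*,w)$ with
$w-\gamma(u^*)=O(\kappa^m)$. This point is in $\Omega$ if $C_1$ is large enough.
\end{proof}

\section{Collapsing polygons}\label{S:collapse}

\subsection{The saddle}
We use the following families $p_y$, subspaces $X=\C e_1\oplus X'$, charts
$(s,\tau)\in\C\times X'$, and constants.
\[
\begin{array}{c|c|c}
 &\text{(W)}&\text{(EA)}\\ \hline
 p_y& Z^d+1+\sum_{n=2}^{d-1}y_nZ^{n-1}& Z^d+yZ^M+1\rule{0pt}{14pt}\\[2pt]
 X'&\operatorname{span}(e_2,\dots,e_{d-1})&\C e_{M+1}\\[2pt]
 \text{chart}& z=s^{-1}(e_1+\tau)& z=s(e_1+\tau)\\[2pt]
 \lambda& d/(d-h)&(d+1)/(d-1)\\[2pt]
 \mu_0&(d-2h)/(d-h)&\nu_{M+1}/\lambda\\[2pt]
 \ell& d-1&1
\end{array}
\]
Write $F_y$ for $F_{p_y}$, and identify $y$ with the vector $\sum y_ne_n$,
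respectively $ye_{M+1}$, in $X'$.

The space $X$ is invariant. In case~(W) it is the hyperplane $\sum z_j=0$, and
Lagrange interpolation gives
\begin{equation}\label{E:sum}
 \textstyle\sum_jF_y(z)_j=(1-h)\sum_jz_j .
\end{equation}
In case~(EA) it is given by $z_{j+2}=\omega^2z_j$, and $p_y(\omega^2Z)=p_y(Z)$. In
this case the roots of $p_y$ are also invariant under $Z\mapsto1/Z$, so $F_y$
commutes with the involution
\[ \iota(z)_j=1/z_{-j}. \]
It preserves $X$, sends $ue_1$ to $u^{-1}e_1$, and its derivative there sends $e_n$
to $-u^{-2}e_{2-n}$.

In the chart, $F_y$ has the form~\eqref{E:saddle}. Indeed, the expressions
$s^dp_y(z_j)$ in case~(W) and $z_jp_y'(z_j)/p_y(z_j)$ in case~(EA) are holomorphic
in $(s,\tau,y)$ and independent of $y$ at $s=0$. The functions $\alpha_0$ and $g$
describe a map $G$ that is homogeneous of degree~$1$. This is $W_{Z^d}$ in
case~(W), and it is $E_p$ with the term $p'/p$ deleted in case~(EA). By
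Lemmas~\ref{L:W} and~\ref{L:EA}, $\DD G(e_1)$ is diagonal in the basis $(e_n)$. So
$\DD g(0)$ is diagonal with positive entries, the largest being $\mu_0$, and
$\DD\alpha_0(0)=0$. In particular $\DD\chi(0)=0$. The function
$\Lambda(z)=s\chi(\tau)$ satisfies $\Lambda\circ G=\lambda\Lambda$.

We claim that
\begin{equation}\label{E:dissipative}
 \mu_0<\lambda^{-3/\ell}.
\end{equation}
In case~(W) we have $\mu_0<1/\lambda$, which suffices for $d\ge4$. For $d=3$ and
$h=1$ the claim reads $1/2<(2/3)^{3/2}$. In case~(EA) we have
$\nu_{M+1}=1-2(M-1)^2/(2M-1)^2\le127/225$ and $\lambda\le17/15$, so
$\nu_{M+1}\lambda^2<1$, as required.

Fix $\mu$ strictly between the two sides of~\eqref{E:dissipative}. For large
integers $T$ put
\[ \eps=\lambda^{-T/\ell},\qquad \kappa=\mu^T/\eps=o(\eps^2),\qquad y=\eps\eta, \]
where $\eta$ stays in a bounded set.

\subsection{Routes}
For $y=0$ the unstable curve is $\Psi_0(\zeta)=\psi(\zeta)e_1$, where $\psi$ is
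meromorphic on $\C$ and $\psi(\lambda\zeta)=f(\psi(\zeta))$. A \emph{route} is a
number $\zeta_*\ne0$ such that
\[ \psi(\zeta_*)\in\{0,\infty\}\quad\text{and}\quad
   \psi(\lambda^{-k}\zeta_*)\in\C^*\ \text{ for all }k\ge1 . \]
The value $\infty$ occurs only in case~(EA). When it does, we compose the last step
with $\iota$ and replace $\psi$ by $\tilde\psi=1/\psi$. Otherwise
$\tilde\psi=\psi$. The composition $\iota\circ F_y$ is holomorphic at the last
step, since $1/E_p(z)_j=\Sigma_j/(z_j\Sigma_j-1)$ and $\Sigma_j=0$ there.

By Lemma~\ref{L:Julia}, $\tilde\psi$ has a simple zero at $\zeta_*$. So the piece of
the unstable curve with $\zeta$ near $\zeta_*$ (or its image under $\iota$) is a
graph $Ue_1+\Gamma(U,y)$ near $0\in X$, with $\Gamma$ taking values in $X'$ and
$\Gamma(U,0)=0$. The \emph{coordinates of the route} are $(u,w)\in\C\times X'$,
defined by
\begin{equation}\label{E:coord}
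 z=\eps ue_1+\Gamma(\eps u,\eps\eta)+\eps w=\eps\bigl(ue_1+t\eta+w+o(1)\bigr),
 \qquad t=\partial_y\Gamma(0,0).
\end{equation}
In these coordinates the unstable curve is $w=0$.

\begin{Lemma}[The standard route]\label{L:route}
There is a route $\zeta_0>0$ whose linear map $t=t_0$ is invertible. We have
$\psi(\zeta_0)=0$ in case~\textup{(W)} and $\psi(\zeta_0)=\infty$ in
case~\textup{(EA)}.
\end{Lemma}

\begin{proof}
The map $N$ is an increasing bijection $(0,\infty)\to\R$ with $N(u)<u$. So $0$ has
a backward orbit $u_1<u_2<\dots$ of positive numbers tending to $\infty$. The map
$H$ is an increasing bijection $(0,\lambda^{-1/d})\to(0,\infty)$ with $H(u)>u$. So
$\infty$ has a backward orbit $\lambda^{-1/d}=u_1>u_2>\dots$ tending to $0$. In
both cases $u_k=\psi(\lambda^{-k}\zeta_0)$ for some $\zeta_0>0$.

Differentiate $\Psi_y(\lambda^{-k}\zeta_0)$ at $y=0$ in the direction $e_n\in X'$,
and let $v_k$ be the $X'$-component. By Lemmas~\ref{L:W} and~\ref{L:EA},
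\[ v_{k-1}=\DD F_0(u_ke_1)\,v_k+b_n(u_k)e_n . \]
The $v_k$ are bounded because $\gamma_y(0)=0$. The diagonal entries $m_{n'}(u_k)$
on $X'$ are positive and have limits less than $1$. So $v_k$ is a multiple of
$e_n$, given by a convergent series whose terms all have the sign of $b_n$. This
sign is negative in case~(W), and positive in case~(EA) because $u_k<1$.

In case~(EA) the last step includes $\iota$. This replaces $m_{M+1}$ and $b_{M+1}$
by $-m_{M+1}/H^2$ and $-b_{M+1}/H^2$, both of which are finite and negative at
$u_1$. In both cases $t_0$ is diagonal with negative entries.
\end{proof}

\subsection{From one collapse to the next}
In case~(EA), a small polygon is already close to the saddle. We put $K=\Lambda$
and $T'=T$. In case~(W), a small polygon is first thrown far out:
\[ F_y(\eps x)=\eps^{1-d}\bigl(h\,\Theta(x)+O(\eps)\bigr),\qquad
   \Theta(x)_j=-\prod_{k\ne j}(x_j-x_k)^{-1}. \]
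We put $K=\Lambda\circ(h\Theta)$ and $T'=T+1$. Note that $\Theta(e_1)=-e_1/d$, and
that $\DD\Theta(e_1)$ is diagonal by~\eqref{E:sums}.

In both cases $K$ is holomorphic on a cone
$\CC=\{u(e_1+\tau):u\ne0,\ |\tau|<r\}\subset X$, for a small $r>0$, and homogeneous
of degree $\ell$. Moreover
\begin{equation}\label{E:dK}
 K(e_1)\ne0,\qquad \DD K(e_1)|_{X'}=0 .
\end{equation}

\begin{Lemma}[Passage]\label{L:passage}
Let $\zeta_*$ be a route, and let $x_*\in\CC$ and $n\in\Z$ satisfy
$\lambda^nK(x_*)=\zeta_*$. For $x$ near $x_*$, apply $F_y^{\circ(T'+n)}$ to
$\eps x$, followed by $\iota$ if $\psi(\zeta_*)=\infty$. In the coordinates of the
route, the result is $(\eps^{-1}P,\kappa Q)$, where $P$ and $Q$ are holomorphic in
$(x,\eta)$, $Q$ is uniformly bounded, and
\[ P\longrightarrow\tilde\psi\bigl(\lambda^nK(x)\bigr)\quad\text{uniformly as }T\to\infty . \]
\end{Lemma}

\begin{proof}
Since $\eps^\ell=\lambda^{-T}$, the point $\eps x$ in case~(EA), or its image in
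case~(W), has chart coordinates $(\lambda^{-T}\xi,\tau)$ with
$\xi\chi(\tau)\to K(x)$. By Lemma~\ref{L:saddle}(1), the result is within
$O(\mu^T)=O(\eps\kappa)$ of the graph of $\Gamma$, and its $e_1$-component tends to
$\tilde\psi(\lambda^nK(x))$.
\end{proof}

\begin{Lemma}[Any route can be taken]\label{L:connect}
For every $v\in X'$ and every route $\zeta_*$, there are $u\in\C$ and $n\in\Z$ such
that $x_*=ue_1+v$ lies in $\CC$, $\lambda^nK(x_*)=\zeta_*$, and
$\partial_{e_1}K(x_*)\ne0$.
\end{Lemma}

\begin{proof}
The function $u\mapsto K(ue_1+v)=K(e_1)u^\ell(1+O(1/u))$ takes every large value
near $u=\infty$, with non-zero derivative.
\end{proof}

\section{Attracting cycles}\label{S:cycles}

Permutations of the coordinates, together with $\iota$ in case~(EA), generate a
finite group that commutes with $F_y$. We will find an attracting fixed point of an
iterate of $F_y$ composed with an element of this group. Such a point lies on an
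attracting cycle of $F_y$. The cycle contains a vector all of whose coordinates are
near $0$, whereas the roots are near the unit circle. So every point attracted to
it, or to one of its images under the group, is trapped. All orbit segments used
below run through vectors with distinct, finite, non-zero coordinates.

\subsection{The Weierstrass method}
Here the permuted polygon is the mirror image $e_{-1}$. We need one
non-degeneracy statement.

\begin{Lemma}[Non-degeneracy]\label{L:nondeg}
In case~\textup{(W)}, the function $\partial_{e_{-1}}K$ vanishes at $e_1$, but not
identically near $e_1$.
\end{Lemma}

\begin{proof}
The first claim is~\eqref{E:dK}. Let $d\ge4$ and $x=e_1+Ae_3+Be_{-1}$, and compute
modulo $A^2$ and $B^2$. For $d$-th roots of unity $a=\omega^j$ and $b=\omega^k$ we
have $x_j-x_k=(a-b)q(a,b)$, where $q(a,b)=1+A(a^2+ab+b^2)-B/(ab)$. Then
\[ \log q\equiv A(a^2+ab+b^2)-\frac B{ab}+AB\Bigl(\frac ab+1+\frac ba\Bigr), \]
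and the sum of this over all $b$ is $d(Aa^2+AB)$. Therefore
\[ -\Theta(x)_j\equiv\frac ad\,q(a,a)\,(1-dAa^2-dAB)
   \equiv\frac ad\bigl(1+(3-d)Aa^2-Ba^{-2}\bigr). \]
Multiplying by $x_j^d\equiv1+dAa^2+dBa^{-2}+d(d-1)AB$, we obtain
\[ G(x)\equiv\Bigl(1-\frac hd-hAB\Bigr)e_1+\Bigl(1-\frac{3h}d\Bigr)Ae_3
   +\Bigl(1-\frac{(d-1)h}d\Bigr)Be_{-1}. \]
Write $\chi(Ae_3+Be_{-1})\equiv1+cAB$. The equation $\Lambda\circ G=\lambda\Lambda$
gives
\[ c=h\lambda+c\lambda^2(1-3h/d)\bigl(1-(d-1)h/d\bigr), \]
so $c\ne0$. Hence $K(x)\equiv K(e_1)\bigl(1+(d-3)cAB\bigr)$, and
$\partial_{e_3}\partial_{e_{-1}}K(e_1)\ne0$.

Now let $d=3$, $h=1$ and $x=e_1+\tau e_{-1}$. Direct computation gives
\[ \Theta(x)=-\frac{e_1-\tau e_{-1}}{3(1-\tau^3)},\qquad
   G(x)=\frac{(2-\tau^3)e_1+\tau(1-2\tau^3)e_{-1}}{3(1-\tau^3)} . \]
So $\chi=1-\frac47\tau^3+\dots$, and
$K(x)=-3(1-\tau^3)\chi(-\tau)=-3\bigl(1-\frac37\tau^3+\dots\bigr)$ is not constant.
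\end{proof}

\begin{Proposition}[Cycles for Weierstrass]\label{P:W}
In case~\textup{(W)} there are $\eta_\eps\to\eta^0$ with the following property.
In the coordinates of the route $\zeta_0$, for every family of holomorphic graphs
$w=O(\kappa)$ over a fixed disk around $u=0$, the graph contains a trapped point
for $y=\eps\eta_\eps$ once $T$ is large.
\end{Proposition}

\begin{proof}
Let $(Sz)_j=z_{-j}$, so that $Se_n=e_{-n}$. Choose $a$ with $K(ae_1)=\zeta_0$, and
define $\eta^0$ by $t_0\eta^0=ae_{-1}$. Consider $R_1=F_y^{\circ T'}\circ S$ in the
coordinates of the route $\zeta_0$, near $(u,w;\eta)=(0,0;\eta^0)$. By
Lemma~\ref{L:passage} it has the form~\eqref{E:R}, with
\[ \varphi_1(u,w;\eta)=\psi\bigl(K(S(ue_1+t_0\eta+w))\bigr). \]
By Lemma~\ref{L:route}, $(u,\eta)\mapsto x=S(ue_1+t_0\eta)$ is a linear isomorphism
onto $X$. It takes $(0,\eta^0)$ to $ae_1$, and $\partial_u$ to $\partial_{e_{-1}}$.
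So~\eqref{E:tangency} becomes
\[ K(x)=\zeta_0,\qquad\partial_{e_{-1}}K(x)=0 . \]
By Lemma~\ref{L:nondeg}, the second equation defines a hypersurface through $ae_1$,
which is a cone. The function $K$ is not constant along its rays, so the two
equations define a set of codimension $2$. Lemma~\ref{L:trap} applies with $m=1$
and gives a fixed point that is attracting within $X$. By~\eqref{E:sum}, the
remaining eigenvalue is a power of $1-h$, so it is attracting in $\C^d$.
\end{proof}

\subsection{The Ehrlich--Aberth method}
Now $X$ is only a plane, and we must also control the derivative on the normal
space $V=\C^d/X$, which has the basis $e_n$ with $n\ne1,M+1$. We identify $X'$ with
$\C$, so that $K(ue_1+ve_{M+1})=u\chi(v/u)$.

\begin{Lemma}[Non-degeneracy]\label{L:nondegEA}
In case~\textup{(EA)}, the function $\chi'$ has an isolated zero at $0$.
\end{Lemma}

\begin{proof}
Otherwise $\chi\equiv1$, and then $\alpha_0\equiv\lambda$. Write a point of $X$ as
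$z_j=a\omega^j$ for even $j$ and $z_j=b\omega^j$ for odd $j$. Then $G$ maps $(a,b)$
to $(a',b')=(a+a/D_a,\ b+b/D_b)$, where
\[ D_a=\frac{M-1}2+\frac{Ma^M}{a^M+b^M},\qquad D_a+D_b=d-1 . \]
The identity $\alpha_0\equiv\lambda$ says that $a'+b'=\lambda(a+b)$. But at a zero
of $D_a$ the function $a'$ has a pole, while $b'$ is finite.
\end{proof}

\begin{Lemma}[The normal directions]\label{L:normal}
In the situation of Lemma~\ref{L:passage}, let $x\to x_*=u(e_1+\tau)$ and
$T\to\infty$. The map induced on $V$ by the derivative of the passage at $\eps x$
converges. For the route $\zeta_0$ and $n=0$, the limit is $\CB_0L(\tau)$, where
$L$ is continuous, $L(0)$ is the coordinate projection onto
$\operatorname{span}(e_0,e_2)$, and $\CB_0$ is a fixed map with
$\CB_0e_0\in\C e_2$ and $\CB_0e_2\in\C e_0$.
\end{Lemma}

\begin{proof}
Let $A(s,\tau,y)$ be the map induced on $V$ by $\DD F_y$ at $s(e_1+\tau)$. The
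entries of $\DD F_y$ are rational expressions in the ratios $z_k/z_j$, in
$z_j\Sigma_j$, and in $z_j^2(p_y'/p_y)'(z_j)$. So $A$ is holomorphic at $s=0$. By
Lemma~\ref{L:EA} we have $A(0,0,y)=\operatorname{diag}(\nu_n)$, whose powers tend
to the stated projection. Now apply Lemma~\ref{L:saddle}(2). For $y=0$, all the
matrices along the route are diagonal, except that $\iota$ in the last step of
$\zeta_0$ exchanges the lines $\C e_n$ and $\C e_{2-n}$.
\end{proof}

For an $M$-th root of unity $\rho=\omega^{2k}$, let $S_\rho$ be the permutation with
$(S_\rho z)_j=z_j$ for even $j$ and $(S_\rho z)_j=z_{j-2k}$ for odd $j$. Then
\[ S_\rho e_n=\frac{1+\rho^{-n}}2\,e_n+\frac{1-\rho^{-n}}2\,e_{n+M}, \]
so $S_\rho$ preserves $X$. Since $4\mid M$, we may take $\rho=-1$ or $\rho=i$. The
map $S_{-1}$ exchanges $e_1$ and $e_{M+1}$, and
\begin{equation}\label{E:Si}
 S_i(ie_1+e_{M+1})=(1+i)e_1,\qquad S_ie_0=e_0,\qquad S_ie_2=e_{M+2}.
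\end{equation}
We use $S_{-1}$ to remove the unstable mode $e_1$. We use $S_i$ to remove $e_2$,
and also $e_0$ after $\iota$ has turned it into $e_2$.

\begin{Proposition}[Cycles for Ehrlich--Aberth]\label{P:EA}
In case~\textup{(EA)} there are a route $\zeta_1$ with $\psi(\zeta_1)=0$, a point
$u_2^0\in\C$, and parameters $\eta_\eps\to\eta^0$ with the following property. In
the coordinates of the route $\zeta_1$, for every family of holomorphic graphs
$w=O(\kappa)$ over a fixed disk around $u_2^0$, the graph contains a trapped point
for $y=\eps\eta_\eps$ once $T$ is large.
\end{Proposition}

\begin{proof}
We build a loop from three kinds of passages. All choices are made before $T$
tends to infinity.

\smallskip
\emph{Step 1: a passage that contracts the normal directions.}
Put $v_0=\zeta_0/(1+i)$. By~\eqref{E:Si}, the equation
\[ K\bigl(S_i(ue_1+ve_{M+1})\bigr)=\zeta_0 \]
holds at $(u,v)=(iv_0,v_0)$, where the argument of $K$ is $\zeta_0e_1$.
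By~\eqref{E:dK}, the $u$-derivative of the left side at this point is
$(1-i)/2\ne0$. So the equation has a solution $u=u(v)$ for $v$ near $v_0$, with
non-zero $u$-derivative. By Lemma~\ref{L:normal}, the passage
$\iota\circ F_y^{\circ T}\circ S_i$ at this solution acts on $V$, in the limit, by
$\CM(v)=\CB_0L(\tau(v))S_i$. Here $\tau(v)$ is continuous and $\tau(v_0)=0$.

The map $\CM(v_0)$ takes $V$ into $\operatorname{span}(e_0,e_2)$, takes $e_0$ into
$\C e_2$, and takes $e_2$ to $0$. So it is nilpotent. Hence $\CM(v)$ has spectral
radius less than $1$ for all $v$ near $v_0$.

\smallskip
\emph{Step 2: the tangency.}
The map $\psi$ is real on $\R$ and commutes with multiplication by $\omega$, and
$\CJ(H)$ is invariant under this rotation. Since $v_0\in\omega^{-d/8}\R$,
Lemma~\ref{L:Julia} gives $\psi(v_0)\in\CJ(H)$. The iterated preimages of $0$ are
dense in $\CJ(H)$, and $\psi$ is an open map. So we can fix $v$ as close to $v_0$ as
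Step~1 requires, and $n_1\in\Z$, such that $\zeta_1=\lambda^{n_1}v$ is a route with
$\psi(\zeta_1)=0$. Put $\eta^0=v/t_0$, which is possible by Lemma~\ref{L:route}.

Let $R_1=F_y^{\circ(T+n_1)}\circ S_{-1}$, from the coordinates of $\zeta_0$ to those
of $\zeta_1$, and let $u_1^0=0$. By Lemma~\ref{L:passage} it has the
form~\eqref{E:R}, with
\[ \varphi_1(u,0;\eta)=\psi\Bigl(\lambda^{n_1}t_0\eta\;\chi\bigl(u/(t_0\eta)\bigr)\Bigr). \]
By Lemma~\ref{L:nondegEA}, $(0,\eta^0)$ is an isolated solution
of~\eqref{E:tangency}.

\smallskip
\emph{Step 3: closing the loop.}
Let $t_1$ be the linear map of the route $\zeta_1$. Lemma~\ref{L:connect}, applied
to $t_1\eta^0$ and $\zeta_0$, gives a point $u_2^0$ and an integer $n_2$. Put
\[ R_2=\iota\circ F_y^{\circ(T+n_2)},\qquad
   R_3=\dots=R_m=\iota\circ F_y^{\circ T}\circ S_i . \]
The map $R_2$ goes from the coordinates of $\zeta_1$ to those of $\zeta_0$. The
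others go from the coordinates of $\zeta_0$ to themselves, with base point
$u_k^0=u(v)$. By Lemma~\ref{L:passage} they all have the form~\eqref{E:R}, with
$\varphi_k=0$ and $\partial_u\varphi_k\ne0$ at their base points.

Let $\CM_1$ and $\CM_2$ be the limits on $V$ that Lemma~\ref{L:normal} gives for
$R_1$ (including the factor $S_{-1}$) and for $R_2$. They do not depend on $m$. By
Step~1 we can fix $m$ so large that
\[ \bigl\|\CM(v)^{m-2}\CM_2\CM_1\bigr\|<1 . \]
Lemma~\ref{L:trap} now gives a fixed point of $R_m\circ\dots\circ R_1$ that is
attracting within $X$, and whose basin meets the given graphs at stage $2$. Its
orbit tends to the base points. So the map induced on $V$ by the derivative of the
return map tends to $\CM(v)^{m-2}\CM_2\CM_1$. For large $T$, the fixed point is
therefore attracting in $\C^d$.
\end{proof}

\subsection{Proof of Theorem~\ref{MT2}}
Let $(p_\nu)$ be the sequence of polynomials $p_y$ with $y=\eps\eta_\eps$, for
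large $T$, given by Proposition~\ref{P:W} or~\ref{P:EA}. Let $\zeta_*$ be the route
named there.

(1) Fix $\nu$. The graph $w=0$ is a piece of the unstable curve, and it contains a
trapped point. So $\Psi_y(\zeta)$ is trapped for all $\zeta$ in some closed disk
$D'\subset\C^*$. By Lemma~\ref{L:saddle}(1) with this fixed $y$,
\[ F_y^{\circ k}(\lambda^{-k}\zeta,0)\longrightarrow\Psi_y(\zeta)\qquad(k\to\infty) \]
uniformly on $D'$. Hence the points with chart coordinates $(\lambda^{-k}\zeta,0)$,
$\zeta\in D'$, are trapped for all large $k$. In case~(W) such a point is the
polygon $\lambda^k\zeta^{-1}e_1$. In case~(EA) this polygon is its image under
$\iota$, and so it is trapped as well. Take $D$ to be the interior of $1/D'$.

(2) An open set that meets $\CJ(f)$ contains a point $u_0\in\C^*$ with
$f^{\circ k}(u_0)=0$ for some minimal $k\ge1$. By Lemma~\ref{L:Julia},
$(f^{\circ k})'(u_0)\ne0$. So $F_y^{\circ k}$ maps the polygons near $u_0e_1$ onto a
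graph $Ue_1+\Gamma_*(U,y)$ near $0\in X$, with $\Gamma_*(U,0)=0$. Its points with
$U=\eps u$ and $u$ bounded have the form $\eps(ue_1+v+o(1))$ for a fixed $v\in X'$,
and they come from polygons $(u_0+O(\eps))e_1$.

Apply Lemma~\ref{L:connect} to $v$ and $\zeta_*$, and then Lemma~\ref{L:passage}.
A piece of this graph is mapped to a curve $u\mapsto(\eps^{-1}P(u),\kappa Q(u))$ in
the coordinates of $\zeta_*$, where $P$ converges to a function with a simple zero.
For large $T$ this curve contains a graph $w=O(\kappa)$ over any fixed disk. By
Proposition~\ref{P:W} or~\ref{P:EA}, it contains a trapped point. Hence $B_\nu$
contains a point $u_0+O(\eps)$. \qed

\subsection{Proof of Theorem~\ref{MT1}}
For $a\in\C^*$ write $p^a(Z)=a^dp(Z/a)$. By affine invariance, $ue_1$ is trapped for
$p_\nu^a$ if and only if $u/a\in B_\nu$. We only use indices $\nu$ so large that
$p_\nu$ has simple roots. Since the starting rules are continuous and being trapped
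is an open condition, in each case it is enough to find a single polynomial.

(1) Fix $\nu$, let $u_0$ be the center of the disk $D$ in Theorem~\ref{MT2}(1), and
put $a=r(Z^d)/(\lambda^Tu_0)$. As $T\to\infty$ we have $p_\nu^a\to Z^d$, and
\[ \frac{r(p_\nu^a)}a=\lambda^Tu_0\,\frac{r(p_\nu^a)}{r(Z^d)}\in\lambda^TD\subset B_\nu \]
for large $T$. So $z(p_\nu^a)$ is trapped.

(2) The set of factors $c$ in question is open, because being trapped is an open
condition. To see that it is dense, fix $c>0$ and let $p=Z^d+1$. The closed curve
\[ a\longmapsto cR(p^a)e^{i\vartheta}/a\qquad(|a|=1) \]
separates $0$ from $\infty$. By Lemma~\ref{L:Julia} it meets $\CJ(f)$, say at the
point $u$ given by the parameter $a$. By Theorem~\ref{MT2}(2) there are
$u_\nu\in B_\nu$ with $u_\nu\to u$. Put
\[ a_\nu=e^{i\vartheta}|u_\nu|/u_\nu,\qquad c_\nu=|u_\nu|/R(p_\nu^{a_\nu}). \]
Then $a_\nu\to a$ and $c_\nu\to c$. The starting vector
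$c_\nu R(p_\nu^{a_\nu})e^{i\vartheta}e_1=a_\nu u_\nu e_1$ is trapped for
$p_\nu^{a_\nu}$. \qed

\begin{thebibliography}{McM}

\bibitem[Ab]{Ab} O.~Aberth, \emph{Iteration methods for finding all zeros of a
polynomial simultaneously}, Math. Comp. \textbf{27} (1973), 339--344.

\bibitem[Eh]{Eh} L.~W.~Ehrlich, \emph{A modified Newton method for polynomials},
Comm. ACM \textbf{10} (1967), 107--108.

\bibitem[Ga]{Ga} E.~A.~Gavosto, \emph{Attracting basins in $\mathbb P^2$},
J. Geom. Anal. \textbf{8} (1998), 433--440.

\bibitem[GS]{GS} N.~K.~Gavrilov and L.~P.~Shilnikov, \emph{On three-dimensional
dynamical systems close to systems with a structurally unstable homoclinic curve,
I, II}, Math. USSR Sb. \textbf{17} (1972), 467--485; \textbf{19} (1973), 139--156.

\bibitem[GSS]{GSS} T.~Grabbel, N.~Srkalovic and D.~Schleicher, \emph{The
Ehrlich--Aberth root finder is not generally convergent}, arXiv:2611.02143 (2026).

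\bibitem[HSS]{HSS} J.~Hubbard, D.~Schleicher and S.~Sutherland, \emph{How to find
all roots of complex polynomials by Newton's method}, Invent. Math. \textbf{146}
(2001), 1--33.

\bibitem[McM]{McM} C.~McMullen, \emph{Families of rational maps and iterative
root-finding algorithms}, Ann. of Math. \textbf{125} (1987), 467--493.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem[Ne]{Ne} S.~Newhouse, \emph{Diffeomorphisms with infinitely many sinks},
Topology \textbf{13} (1974), 9--18.

\bibitem[Re]{Re} B.~Reinke, \emph{Diverging orbits for the Ehrlich--Aberth and the
Weierstrass root finders}, Proc. Amer. Math. Soc. \textbf{150} (2022), 1287--1300.

\bibitem[RSS]{RSS} B.~Reinke, D.~Schleicher and M.~Stoll, \emph{The
Weierstrass--Durand--Kerner root finder is not generally convergent}, Math. Comp.
\textbf{92} (2023), 839--866; arXiv:2004.04777.

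\bibitem[Sh]{Sh} M.~Shishikura, \emph{The connectivity of the Julia set and fixed
points}, in: Complex dynamics: families and friends, A~K~Peters, 2009, 257--276.

\bibitem[Ya]{Ya} Y.~Yamagishi, \emph{On the convergence of the Durand--Kerner
method for the equation $z^d=0$} (in Japanese), RIMS K\^oky\^uroku \textbf{915}
(1995).

\end{thebibliography}

\end{document}
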